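\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\rw}{\Rightarrow}

\begin{document}
\title{Rewriting and presentations of higher algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a convergent term rewrite system presents its theory in the homotopical sense, with one $n$-cell for each critical $n$-branching. The rules may duplicate, erase and compare their arguments, and if they are left-linear they may also bind variables. We also describe the boundary maps. Each cell is a cube, half of whose boundary is given by an explicit formula, while the other half can be any confluence diagram. As applications we obtain coherence theorems in all dimensions for Lawvere theories, operads and typed $\lambda$-calculi, and we show that a terminating system without critical pairs needs no higher coherence at all.
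\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Anick, Groves and Squier \cite{An,Gr,Sq} computes the homology of a monoid from the critical branchings of a convergent presentation. Brown \cite{Br} lifted it to a cell structure on the classifying space. Henry \cite{He} recently showed that Brown's argument gives more: a category with a convergent presentation is freely built from its critical branchings as an $(\infty,1)$-category. Rewriting therefore lists the coherence data needed to specify a diagram.

Two things limit this result. The first is that it concerns words, that is, unary operations. Most algebraic structures are presented by rewriting \emph{terms}, and a rule on terms may duplicate an argument, erase it, test two arguments for equality, or substitute for a bound variable. Brown's collapsing scheme, which lives on the nerve of a category, does not account for these features. The second is that the attaching maps are hard to extract. Henry singles out their description as an important problem, and notes that even for $\mathbb N^k$ it is difficult to see the expected permutohedra.

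We address both points. Below, a theory is a many-sorted Lawvere theory, or a second-order algebraic theory when operators bind variables.

\begin{theorem}\label{main}
Let $T$ be the theory presented by a convergent rewrite system $(\Sigma,R)$ which is either first-order, or second-order and left-linear. In the $\infty$-category of theories, $T$ is the colimit of a sequence
\[ X_0\to X_1\to X_2\to\cdots \]
in which $X_0$ is free on $\Sigma$, and $X_n$ is obtained from $X_{n-1}$ by attaching one $n$-cell for each critical $n$-branching. If $\Sigma$ and $R$ are finite, there are finitely many cells in each dimension.
\end{theorem}

The critical $1$-branchings are the rules, and the critical $2$-branchings are the critical pairs. The theorem is deduced from Theorem~\ref{precise}, which describes the cells as follows.

\begin{enumerate}
\item The cell of a critical $n$-branching on a term $p$ is a cube $[0,1]^n$. Its coordinates record how far each redex has been contracted.
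\item A face on which a coordinate is $0$ is the composite of smaller cells obtained by forgetting the corresponding redexes.
\item The remaining faces form a disc. It can be sent, by \emph{any} continuous map compatible with the previous item, to the part of the theory built on proper reducts of $p$. Such a map always exists, and every choice gives a presentation of $T$.
\end{enumerate}

So one never has to unfold a collapsing scheme to find a boundary. It is enough to propose one and check that it only involves reducts.

The proof does not use a nerve. We consider terms whose redexes carry weights in $[0,1]$. These form a \emph{free} theory, whose generators are the operators and the points of one cube for each critical branching (Sections~\ref{weighted} and~\ref{critical}). On the other hand, the weightings of a reducible term form a cone on a contractible space, so that Morse theory along the reduction order leaves only the normal forms (Section~\ref{cubical}). Sections~\ref{examples} and~\ref{coherence} contain applications.

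\medskip

The closest earlier results are the following. In all dimensions, there are the strict resolutions of Guiraud and Malbos for categories \cite{GM}, and the linear resolutions of Dotsenko and Khoroshkin \cite{DK} and of Malbos and Ren \cite{MR} for operads. None of these allows duplication or binding. For general first-order term rewriting, coherence up to critical pairs is due to Beke \cite{Be}; see also \cite{Mim,KR}. Homological versions are due to Malbos and Mimram \cite{MM} and to Ikebuchi \cite{Ik1}, who also has low-degree invariants for higher-order theories \cite{Ik2}. Uemura \cite{Ue} proves coherence for $\infty$-type theories by a different method. We know of no earlier homotopical presentation in all dimensions for general term rewriting.

Several ideas are borrowed. Marking sets of redexes, and deforming from leading terms, come from the inclusion--exclusion resolution of \cite{DK}. Real parameters on terms go back to Boardman and Vogt \cite{BV}, and the argument by descending links is that of Bestvina and Brady \cite{BB}.

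We do not treat dependent sorts. Systems that both bind variables and fail to be left-linear are covered only under the extra hypothesis of Remark~\ref{extra}.

\section{Rewrite systems}

Fix a set of sorts. A \emph{valence} $(s_1,\dots,s_k)s$ is the type of an expression of sort $s$ with $k$ bound variables. An \emph{arity} is a finite list of valences together with an output sort. A \emph{signature} $\Sigma$ is a set of operators, each with an arity. Terms are the well-sorted expressions
\[ t ::= x \ \mid\ Z(t_1,\dots,t_k)\ \mid\ f(\bar x_1.t_1,\dots,\bar x_m.t_m), \]
taken up to renaming of bound variables. Here $x$ is a variable, $Z$ is a metavariable with a given valence, and $f\in\Sigma$ binds the list $\bar x_i$ in $t_i$. A \emph{substitution} $\sigma$ assigns an abstraction $\sigma(Z)=\bar x.u$ to each metavariable. It acts by replacing $Z(t_1,\dots,t_k)$ with $u[t_1\sigma/x_1,\dots,t_k\sigma/x_k]$, avoiding capture. A term of a given arity is a term without free variables, of the given output sort, in metavariables of the given valences. When needed, free variables are treated as metavariables without arguments.

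A \emph{second-order theory} is a family of sets indexed by arities, with metavariables and substitution operations satisfying the usual laws \cite{FH,FM}. We only use that theories are the algebras of a many-sorted variety, and that the free theory on $\Sigma$ is the theory of terms.

The \emph{first-order} case is the one in which all valences have $k=0$. Nothing is then bound, the metavariables are what are usually called variables, and ``theory'' means Lawvere theory with the given sorts. We treat both cases together.

Spaces are $\Delta$-generated, so that they form a locally presentable cartesian closed category \cite{FR}. By Quillen's path object argument \cite{Qu}, topological theories form a model category whose weak equivalences and fibrations are defined aritywise. Geometric realization gives a Quillen equivalence with simplicial theories. The \emph{$\infty$-category of theories} is the one presented by these model categories. To \emph{attach an $n$-cell} is to take a pushout along the map of free theories induced by $S^{n-1}\to D^n$ in one arity. This is a homotopy pushout when the theory we start from is cofibrant.

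\begin{definition}
A \emph{pattern} is a term without free variables that begins with an operator, and in which every metavariable is applied to distinct bound variables. An \emph{instance} of a pattern $p$ is a term $p\sigma$, where $\sigma$ may involve free variables.
\end{definition}

Two patterns that are instances of each other differ by renaming metavariables and permuting their arguments, and we identify them. We use two standard facts, valid over any signature. The second is pattern unification \cite{Mi,MN}.

\begin{enumerate}
\item[(P1)] The term $p\sigma$ determines $\sigma$ on the metavariables of $p$. A term is an instance of only finitely many patterns.
\item[(P2)] Let $p,l$ be patterns and $q$ the position of an operator in $p$. If some instance of $p$ has an instance of $l$ at $q$, then there is a most general such instance of $p$, and it is a pattern.
\end{enumerate}

\begin{definition}
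A \emph{rule} $l\rw r$ consists of a pattern $l$ and a term $r$ of the same sort, without free variables, whose metavariables occur in $l$. It is \emph{left-linear} if no metavariable occurs twice in $l$. A \emph{rewrite system} is a signature $\Sigma$ with a set $R$ of rules, only finitely many of which have any given left-hand side.

A \emph{redex} of $t$ is a position together with a rule $l\rw r$ such that the subterm at this position is an instance $l\sigma$. Replacing it by $r\sigma$ is a reduction step. The system is \emph{convergent} if reduction is terminating and confluent on all terms, including those with metavariables.
\end{definition}

By (P1), a term has finitely many redexes. We write $t\dn$ for the set of terms obtained from $t$ by at least one step. The theory presented by $(\Sigma,R)$ consists of terms modulo conversion. For a convergent system, each class contains a unique normal form.

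\begin{enumerate}
\item[(P3)] If $t\rw^*t'$ and $\sigma\rw^*\sigma'$, then $t\sigma\rw^*t'\sigma'$ \cite{MN}. If moreover $t$ is a pattern, and either $t'\in t\dn$ or $\sigma(Z)$ reduces properly to $\sigma'(Z)$ for some $Z$ occurring in $t$, then $t'\sigma'\in(t\sigma)\dn$.
\end{enumerate}
The last assertion holds because substituting into a pattern erases neither an operator of the pattern nor any part of the substituted terms.

\section{Weighted terms}\label{weighted}

In this section and the next, $(\Sigma,R)$ is any rewrite system.

Consider a redex of $t$ for a rule $l\rw r$, and two occurrences of the same metavariable in $l$. The two corresponding subterms of $t$ agree up to a renaming of variables, so their redexes are in bijection. We say that the given redex \emph{links} the redexes paired by this bijection. A left-linear rule links nothing.

\begin{definition}
A \emph{weighting} of $t$ is a function $w$ from the redexes of $t$ to $[0,1]$ such that a redex of non-zero weight only links redexes of equal weight. Redexes of non-zero weight are called \emph{marked}. We write $A(t)$ for the space of weightings, and $\partial^+A(t)$ for the subspace where some weight equals $1$.
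\end{definition}

\begin{example}
For a left-linear system, $A(t)$ is a cube. For the rule $f(X,X)\rw X$ and the term $t=f(f(X,X),f(X,X))$, the two inner redexes span a square. The outer redex can be marked only over the diagonal of this square. So $A(t)$ is a square with a second square attached along its diagonal.
\end{example}

\begin{lemma}\label{link}
If $t$ is not normal, then $\partial^+A(t)$ is contractible.
\end{lemma}

\begin{proof}
Call a redex innermost if no proper subterm of its subterm contains a redex, and let $e\neq0$ be the indicator function of the innermost redexes. An innermost redex links nothing. Two linked redexes are either both innermost or both not. Hence $(1-\lambda)w+\lambda e$ is a non-zero weighting for all $w\in\partial^+A(t)$ and $\lambda\in[0,1]$. Dividing it by its maximum gives a contraction onto $e$.
\end{proof}

It is useful to write the weight of a redex on the operator at its position. Let $\Sigma^\sharp$ be the signature of operators $f\in\Sigma$ decorated with a function from the rules beginning with $f$ to $[0,1]$. A weighted term $(t,w)$ is then the same as a $\Sigma^\sharp$-term with the following property:
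\begin{quote}
if an operator gives non-zero weight to $l\rw r$, then the subterm it heads is an instance of some decoration of $l$.
\end{quote}
This property passes to subterms and is stable under substitution. So weighted terms form a subtheory $\A$ of the free theory on $\Sigma^\sharp$. Substitution acts linearly on weights, since each new weight is either zero or a copy of an old one.

\begin{definition}
A weighted pattern is \emph{indecomposable} if it is not an instance of any other weighted pattern.
\end{definition}

\begin{prop}\label{free}
The theory $\A$ is freely generated by the indecomposable weighted patterns.
\end{prop}

\begin{proof}
Let $t$ be a weighted term beginning with an operator. We construct patterns $p_0,p_1,\dots$ over $\Sigma^\sharp$ such that
\begin{quote}
$(*)$ the term $t$, and every weighted pattern having $t$ as an instance, is an instance of $p_k$.
\end{quote}
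Take $p_0=f(\bar x_1.Z_1(\bar x_1),\dots,\bar x_m.Z_m(\bar x_m))$, where $f$ is the first decorated operator of $t$.

Suppose that $p_k$ is not a weighted term. Then at some position $q$ it has an operator giving non-zero weight to a rule $l\rw r$, although the subterm at $q$ is not an instance of any decoration of $l$. The same operator occurs at $q$ in $t$, so $t$ has at $q$ an instance of some decoration $l^\sharp$. Let $p'$ be a weighted pattern having $t$ as an instance. By $(*)$ it also has this operator at $q$, and so it has there an instance of a decoration of $l$. That decoration must be $l^\sharp$, because $t$ is an instance of $p'$. Hence $(*)$ holds for the most general instance $p_{k+1}$ of $p_k$ having an instance of $l^\sharp$ at $q$, which exists by (P2).

Each $p_{k+1}$ is a proper instance of $p_k$. By (P1), the process stops at a weighted pattern $p$. By $(*)$, this $p$ is indecomposable, and it is the only indecomposable of which $t$ is an instance. In $t=p\sigma$ the substitution is unique. Its values are proper subterms of $t$ up to renaming, so they are weighted terms.

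It follows by induction on size that every weighted term is uniquely a term in the indecomposables. The cases of a variable, and of a metavariable applied to arguments, are immediate.
\end{proof}

We call the indecomposables occurring in this expression the \emph{factors} of a weighted term. Each occurrence of a factor appears at least once in the term, with all its weights.

\section{Critical branchings}\label{critical}

\begin{definition}
A \emph{critical branching} $b=(p,U)$ is a pattern $p$ with a non-empty set $U$ of redexes, such that the indicator function $1_U$ is a weighting and $(p,1_U)$ is indecomposable.

Consider the equivalence relation on $U$ generated by the links made by the elements of $U$. If it has $n$ classes, $b$ is a \emph{critical $n$-branching}. Its \emph{cube} $D_b\cong[0,1]^n$ is the set of weightings of $p$ that vanish outside $U$ and are constant on classes. We write $\partial^-D_b$ for the points with a coordinate equal to $0$, and $\partial^+D_b$ for those with a coordinate equal to $1$.
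\end{definition}

Note that every $[0,1]$-valued function vanishing outside $U$ and constant on classes is a weighting. For a left-linear system, $U$ is a connected family of $n$ overlapping redexes and $p$ is the most general pattern containing them.

\begin{remark}\label{low}
The first operator of a critical branching carries a marked redex, say for $l\rw r$, and this redex is linked to no other. If no other marked redex sits at an operator of $l$, indecomposability forces $p=l$. So the critical $1$-branchings are the rules, and every other critical branching contains an overlap of two rules. In a critical $2$-branching, the overlapping redex could only be linked by the first one, which does not link it. So the critical $2$-branchings are the usual critical pairs.
\end{remark}

\begin{lemma}\label{gens}
The indecomposable weighted patterns are the operators of $\Sigma$, with zero weights, and the points of $D_b\setminus\partial^-D_b$ for $b$ a critical branching.
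\end{lemma}

\begin{proof}
The case of zero weights is clear. Let $(p,w)$ be a weighted pattern with support $U\neq\varnothing$. Then $1_U$ is a weighting and $w$ is constant on classes. It remains to show that $(p,w)$ is decomposable if and only if $(p,1_U)$ is.

If $(p,w)$ is an instance of another weighted pattern, replace all non-zero weights by $1$. Conversely, suppose that $(p,1_U)$ is an instance of another weighted pattern $p'$. Give the operators of $p'$ the weights they have in $(p,w)$. Each occurrence of a metavariable in $p'$ stands for a weighted abstraction read off from $(p,w)$. Split each metavariable into several, so that two of its occurrences keep the same name exactly when they stand for the same weighted abstraction.

The resulting pattern has $(p,w)$ as a proper instance. It is a weighted term: $w$ agrees on any two subterms compared by a marked redex, so the splitting treats them alike.
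\end{proof}

\begin{prop}\label{finite}
If $\Sigma$ and $R$ are finite, there are finitely many critical $n$-branchings for each $n$.
\end{prop}

\begin{proof}
Define the size of a term as its number of operators, and let $L$ bound the sizes of the left-hand sides. Let $(p,U)$ be a critical $n$-branching. Call a position \emph{covered} if it is matched by an operator of the left-hand side of a redex in $U$. Equivalent redexes have the same rule and, up to renaming, the same subterm. So the subterms at covered positions have at most $nL$ different sizes.

Suppose that $p$ has a subterm of some other size $m>0$. Replace each subterm of size $m$ by a new metavariable, applied to its free variables in order of first occurrence. Use the same metavariable for two such subterms exactly when they are equal, as weighted subterms of $(p,1_U)$, up to renaming these variables.

Every marked redex that survives is still a redex. Indeed, none of its covered positions is cut, free variables are unchanged, and the subterms it compares are cut alike. We obtain a weighted pattern having $(p,1_U)$ as a proper instance, which is impossible.

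Since sizes strictly decrease along a branch, $p$ has at most $nL$ nested operators. There are finitely many such patterns, and each has finitely many redexes.
\end{proof}

\section{The cubical presentation}\label{cubical}

\begin{assumption}
In this section $(\Sigma,R)$ is convergent, and is either left-linear or first-order. It presents the theory $T$.
\end{assumption}

\begin{lemma}\label{order}
The critical branchings can be well-ordered so that, for each critical $n$-branching $b=(p,U)$:
\begin{enumerate}
\item every factor of a point of $\partial^-D_b$ is an operator or comes from an earlier branching;
\item in the left-linear case, all branchings of dimension less than $n$ are earlier than $b$;
\item in the first-order case, every factor of a weighting of a term in $p\dn$ is an operator or comes from an earlier branching.
\end{enumerate}
\end{lemma}

If the system is both left-linear and first-order, we place ourselves in either one of the two cases.

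\begin{proof}
A factor of a point of $\partial^-D_b$ has fewer marked redexes than $b$. So in the left-linear case it suffices to order by dimension.

In the first-order case, write $b'\prec b$ if (1) or (3) requires $b'=(p',U')$ to precede $b$. Then $p$ reduces to a term containing an instance of $p'$. For (3) this takes at least one step, and for (1) we have $|U'|<|U|$. An infinite descending chain would therefore use (3) infinitely often. First-order reduction steps survive substitution and insertion in a context, so the chain would give an infinite reduction of its first pattern. Hence $\prec$ is well-founded, and it extends to a well-order.
\end{proof}

\begin{remark}\label{extra}
The first-order hypothesis is used only to see that $\prec$ is well-founded. Everything below holds for any convergent second-order system with this property.
\end{remark}

\begin{construction}\label{pieces}
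Let $B$ be an initial segment of this order. Let $\A_B\subseteq\A$ be the subtheory generated by $\Sigma$ and the cubes $D_b$ for $b\in B$. Let $W_B\subseteq\A_B$ be the subtheory where all weights are less than $1$. By Proposition~\ref{free} and Lemmas~\ref{gens} and~\ref{order}(1):
\begin{itemize}
\item $\A_B$ is free on $\Sigma$ and the points of the sets $D_b\setminus\partial^-D_b$;
\item $W_B$ is free on $\Sigma$ and the interior points of the cubes $D_b$.
\end{itemize}

Let $A_B(t)$ be the space of weightings of $t$ that lie in $\A_B$, and put $\partial^+A_B(t)=A_B(t)\cap\partial^+A(t)$.

Regard each $b=(p_b,U_b)\in B$ as an operator with the arity of $p_b$. A term $u$ over $\Sigma\sqcup B$ has a \emph{value} $t$, obtained by replacing each $b$ with $p_b$. Let $D_u$ be the product of the cubes $D_b$ over the occurrences in $u$. Evaluation gives a linear injection $D_u\to A_B(t)$. Finitely many $u$ have a given value $t$, and their images cover $A_B(t)$.

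So $A_B(t)$ is a compact polyhedron. Rescaling the weights does not change the branchings that occur as factors, so $A_B(t)$ is the cone with apex $0$ on $\partial^+A_B(t)$.
\end{construction}

\begin{lemma}\label{descent}
Let $u$ have value $t$. Replace each occurrence of each $b$ in $u$ by $p_b$ or by an element of $p_b\dn$, using the second option at least once. Then the result lies in $t\dn$.
\end{lemma}

\begin{proof}
This follows from (P3) by induction on $u$, since each $p_b$ is a pattern in which all its metavariables occur.
\end{proof}

\begin{construction}\label{topology}
Suppose given, for each $b\in B$, a function $g_b:\partial^+D_b\to W_B$ whose values have their underlying terms in $p_b\dn$. By freeness there is a unique morphism of theories
\[ \chi:\A_B\to W_B \]
that is the identity on $W_B$ and agrees with $g_b$ on $\partial^+D_b\setminus\partial^-D_b$. By Lemma~\ref{descent}, it sends $\partial^+A_B(t)$ to weighted terms whose underlying terms lie in $t\dn$.

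Call a set $I$ of terms of a given arity \emph{closed} if it is stable under reduction. Let $W_B(I)$ be the set of elements of $W_B$ with underlying term in $I$. We give it the quotient topology for the surjection
\[ \chi:\coprod_{t\in I}A_B(t)\longrightarrow W_B(I). \]
Taking for $I$ all the terms of an arity gives a topology on $W_B$.
\end{construction}

\begin{definition}
Write ${<}b$ for the set of predecessors of $b$. The family $(g_b)_{b\in B}$ is a \emph{filling} of $B$ if each $g_b$ is a continuous map $\partial^+D_b\to W_{<b}(p_b\dn)$ that agrees with $\chi$ on $\partial^+D_b\cap\partial^-D_b$.
\end{definition}

The conditions on $g_b$ involve only the earlier choices. They imply that $\chi=g_b$ on all of $\partial^+D_b$.

\begin{lemma}\label{cells}
For any filling of $B$:
\begin{enumerate}
\item Let $F$ be a composite of substitution operations, and let $I_1,\dots,I_k,K$ be closed sets with $F(I_1,\dots,I_k)\subseteq K$. Then $F:\prod_j W_B(I_j)\to W_B(K)$ is continuous. In particular, $W_B$ is a topological theory.
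\item The map $\chi:\partial^+A_B(t)\to W_B(t\dn)$ is continuous. If $I$ is closed, contains $t\dn$ and does not contain $t$, then $W_B(I\cup\{t\})$ is obtained from $W_B(I)$ by attaching $A_B(t)$ along this map.
\item The topological theory $W_B$ is obtained from the free theory on $\Sigma$ by successively attaching the cells $D_b$, for $b\in B$, along $\chi|_{\partial D_b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operation $F$ commutes with $\chi$ and acts linearly on weights. A finite product of quotient maps is a quotient map, since our category of spaces is cartesian closed.

(2) The space $\partial^+A_B(t)$ is covered by finitely many closed pieces. Each is the part of some $D_u$ on which one given occurrence of some $b$ has its parameter in $\partial^+D_b$. On this piece, $\chi$ is obtained by applying a fixed operation $F$ to continuous maps: the map $g_b$ into $W_B(p_b\dn)$ for the given occurrence, and the maps $\chi:D_{b'}\to W_B(\{p_{b'}\}\cup p_{b'}\dn)$ for the others. By (1) and Lemma~\ref{descent}, it is continuous into $W_B(t\dn)$.

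The complement of $\partial^+A_B(t)$ in $A_B(t)$ maps bijectively onto the elements with underlying term $t$. So $W_B(I\cup\{t\})$ is the stated pushout as a set, and it has the pushout topology by definition.

(3) On underlying sets, passing from $W_{<b}$ to the next stage freely adjoins the interior points of $D_b$. The map $\chi|_{\partial D_b}$ is continuous into $W_{<b}$, by Lemma~\ref{order}(1) and the definition of a filling. It remains to check that a morphism from $W_B$ to a topological theory is continuous as soon as it is continuous on every $D_b$. Such a morphism is continuous on every $D_u$, hence on every $A_B(t)$, hence on $W_B$. This gives the required universal property at both successor and limit stages.
\end{proof}

\begin{theorem}\label{precise}
A filling of the predecessors of a critical branching $b$ always extends to $b$. For any filling of the set of all critical branchings, the resulting cofibrant topological theory $W$ is weakly equivalent to $T$, through the morphism sending a weighted term to the class of its underlying term.
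\end{theorem}

\begin{proof}
We begin with an observation valid for any filling of any $B$. Let $I$ be a closed set containing exactly one normal form $\nu$. By termination, $I$ can be well-ordered so that every term comes after its proper reducts. By Lemma~\ref{cells}(2), the space $W_B(I)$ is then built from the point $\nu$ by successively attaching cones on the polyhedra $\partial^+A_B(t)$, for $t\in I\setminus\{\nu\}$. Therefore, if all these polyhedra are $(k-1)$-connected, then $W_B(I)$ is $k$-connected. If they are all contractible, so is $W_B(I)$.

Now let $b=(p,U)$ be a critical $n$-branching and $B={<}b$. The space $\partial^+D_b$ is an $(n-1)$-disc with boundary $\partial^+D_b\cap\partial^-D_b$. By Lemmas~\ref{order}(1) and~\ref{cells}(2), $\chi$ maps this $(n-2)$-sphere continuously to $W_B(p\dn)$. We must extend this map over the disc. By confluence, $p\dn$ contains exactly one normal form, so the observation applies to it.

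If $n=1$, the sphere is empty and we may take the right-hand side of the rule. Assume $n\geqslant2$.
\begin{itemize}
\item In the first-order case, $A_B(t)=A(t)$ for all $t\in p\dn$ by Lemma~\ref{order}(3). So $W_B(p\dn)$ is contractible by Lemma~\ref{link}.
\item In the left-linear case, $A_B(t)$ is a union of faces of the cube $A(t)$ through the origin. Radial projection identifies $\partial^+A_B(t)$ with a subcomplex of the simplex spanned by the redexes of $t$. By Lemma~\ref{order}(2), this subcomplex contains every simplex with at most $n-1$ vertices. It is therefore $(n-3)$-connected when $t$ is not normal. So $W_B(p\dn)$ is $(n-2)$-connected.
\end{itemize}
In both cases the extension exists.

Finally, let $B$ be the set of all critical branchings. In each arity, $W$ is the disjoint union of the spaces $W(I)$, where $I$ runs over the conversion classes. Each class is closed and contains exactly one normal form. We have $A_B(t)=A(t)$ for all $t$, so each $W(I)$ is contractible by Lemma~\ref{link}. Cofibrancy is Lemma~\ref{cells}(3).
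\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{precise} and transfinite induction, a filling exists. By Lemma~\ref{cells}(3), it exhibits $T$ as a cell complex with the required cells.

In the left-linear case the cells are already attached in order of dimension. In the first-order case they can be reordered by the usual cellular approximation argument. Indeed, attaching cells of dimension at least $n$ to a simplicial theory changes nothing in degrees less than $n$, and so gives an $(n-1)$-connected map in each arity. Inductively, the attaching map of each $n$-cell can thus be replaced by a homotopic one involving only cells of smaller dimension.

The finiteness statement is Proposition~\ref{finite}.
\end{proof}

\section{Examples and first applications}\label{examples}

\begin{example}
For a critical pair, the cube is a square. The two sides through the origin are the two reduction steps from $p$. The other two sides can be any zigzag of steps joining their targets inside $p\dn$, for instance any confluence diagram. Theorem~\ref{precise} says that the same freedom persists in all dimensions.
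\end{example}

\begin{example}
If all operators are unary and first-order, terms are paths in a graph. The proof then applies without change to topological categories with a fixed set of objects. For a reduced system, our critical $n$-branchings are the weakly critical $n$-branchings of \cite[Section 5]{He}. An $n$-cell in a mapping space is an $(n+1)$-cell of the corresponding quasicategory. So we recover the weakly critical form of Henry's theorem, now with a description of the boundary maps.

Similarly, suppose that the system is first-order and that each metavariable of a rule occurs exactly once on each side. Restricting to terms in which each metavariable occurs once gives a cell presentation of a symmetric operad.
\end{example}

\begin{example}
Present $\mathbb N^k$ by the rules $a_ja_i\rw a_ia_j$ for $i<j$. The critical $n$-branchings are the decreasing words $v_J$, for $J\subseteq\{1,\dots,k\}$ with $n+1$ elements, with all their redexes marked. Let $P(J)$ be the permutohedron on $J$. Its faces are the products $P(J_1)\times\dots\times P(J_r)$, for ordered partitions of $J$. We claim that the cells can be taken to be the $P(J)$, with each face attached by multiplication.

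Suppose that the smaller cubes have been identified with permutohedra. The faces of $P(J)$ containing the vertex $v_J$ correspond to cutting $v_J$ into consecutive blocks, as do the faces of $D_b$ through the origin. This identifies $\partial^-D_b$ with the union of the facets containing $v_J$. The other facets form a disc with the same boundary, so the identification extends first to $\partial^+D_b$ and then to $D_b\cong P(J)$.

A point on one of these other facets has as underlying word an ordering of $J$ different from $v_J$, which is a proper reduct of $v_J$. So we have a filling, and the claim follows. This is the description anticipated in \cite[Section 6]{He}. The same argument for the rule $(XY)Z\rw X(YZ)$ gives Stasheff's associahedra.
\end{example}

\begin{example}\label{malcev}
The Mal'tsev rules $m(X,Y,Y)\rw X$ and $m(X,X,Y)\rw Y$ form a convergent system. Besides the rules, its only critical branching is the critical pair $m(X,X,X)$. A fully coherent Mal'tsev operation therefore consists of an operation, two homotopies, and one further homotopy saying that these agree on the diagonal.
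\end{example}

\begin{example}
The Knuth--Bendix system for groups \cite{KB} is convergent and has ten rules, some of which are not left-linear. It gives a presentation of the theory of groups with three operators, ten homotopies, and finitely many cells in each higher dimension.

In general, Theorem~\ref{main} extends Squier's obstruction. A theory that is not equivalent to a complex with finitely many cells in each dimension has no finite convergent presentation of either of the two kinds considered here, as applicable.
\end{example}

\section{Applications to coherence}\label{coherence}

We keep the hypotheses and notation of Theorem~\ref{main}. A coherent model of $T$ is a morphism $T\to E$ in the $\infty$-category of theories, where $E$ is typically a theory of endomorphisms. For a family of spaces $(Y_s)$, the first-order endomorphism theory consists of the spaces of maps $Y_{s_1}\times\dots\times Y_{s_m}\to Y_s$.

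For second-order theories, start from fibrant objects $Y_s$ in a cartesian closed simplicial model category whose objects are all cofibrant. Interpret the valence $(s_1,\dots,s_k)s$ as the exponential of $Y_s$ by $Y_{s_1}\times\dots\times Y_{s_k}$, and take mapping spaces as before.

\begin{cor}
If all the spaces of $E$ are $n$-truncated, the space of morphisms $T\to E$ is equivalent to the space of morphisms $X_{n+1}\to E$.
\end{cor}

\begin{proof}
For $m\geqslant n+2$, a map from $S^{m-1}$ to an $n$-truncated space has a contractible space of extensions to $D^m$.
\end{proof}

For categories, functors and natural isomorphisms we have $n=1$, and we get one coherence equation for each critical pair, as in \cite{Be}. In general, a finite convergent system gives for every $n$ a finite and complete set of data and axioms for the $n$-categorical version of the structure.

\begin{cor}\label{orthogonal}
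Suppose that there are no critical pairs. Then the topological theory freely generated by the operators of $\Sigma$ and one homotopy $l\simeq r$ for each rule is weakly equivalent to the discrete theory $T$.
\end{cor}

\begin{proof}
By Remark~\ref{low}, the rules are the only critical branchings. So this theory is $W$.
\end{proof}

\begin{cor}
Let $(\Sigma,R)$ be a terminating first-order system without critical pairs. Any family of spaces with operations satisfying the equations of $R$ up to homotopy is weakly equivalent, compatibly with the operations, to one in which they hold exactly.
\end{cor}

\begin{proof}
The system is confluent by the critical pair lemma \cite{KB}. Choosing the homotopies makes the family into a $W$-algebra. A weak equivalence of simplicial theories induces a Quillen equivalence between their categories of algebras \cite[Section 8]{Re}. Apply this to the singular complex of $W\to T$.
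\end{proof}

This applies for instance to the idempotence law $f(X,X)=X$. By Example~\ref{malcev}, the same conclusion holds for a homotopy Mal'tsev operation whose two homotopies agree, up to homotopy, on the diagonal.

\begin{example}
Take the simple types as sorts. G\"odel's system T, with $\beta$-reduction, is given at each type by the rules
\begin{align*}
\mathrm{app}(\mathrm{lam}(x.F(x)),X)&\rw F(X),\\
\mathrm{rec}(0,Z,xy.F(x,y))&\rw Z,\\
\mathrm{rec}(\mathrm{suc}(N),Z,xy.F(x,y))&\rw F(N,\mathrm{rec}(N,Z,xy.F(x,y))).
\end{align*}
They are left-linear and have no critical pairs. They terminate by strong normalization for system T, reading metavariables as free variables of function type. They are therefore confluent \cite{MN}.

By Corollary~\ref{orthogonal}, any interpretation of the operators in which the computation rules hold up to chosen homotopies extends, uniquely up to contractible choice, to a coherent interpretation of terms modulo strict conversion. No compatibility between the homotopies is needed. The same holds for every terminating left-linear calculus without critical pairs.
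\end{example}

\end{document}
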